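\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bff}{\mathbf{f}}
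\newcommand{\tw}{\widetilde{w}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\extr}{\mathrm{extr}}
\newcommand{\semis}{\mathrm{ss}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}

\title{Extremal weights and partial Hasse invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Le, Le Hung, Levin and Morra on the modularity of the extremal weights of a generic $n$-dimensional mod $p$ Galois representation, with the same genericity bound and with arbitrary ramification at $p$. The principal minors of Frobenius on a Breuil--Kisin module define functions on tame potentially crystalline deformation rings which divide a power of $p$. Krull's principal ideal theorem, applied to these functions, replaces the computation of singular deformation rings.
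\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The weight part of Serre's conjecture \cite{Serre} asks in which weights a given mod $p$ Galois representation is automorphic. In dimension two the answer is known in great generality \cite{GLS}. In higher dimension, \cite{Herzig,GHS} predict the answer for representations which are generic and tame at an unramified prime $p$, and \cite{MLM} proves the prediction under a stronger genericity condition. For representations which may be wild, over fields which may be ramified, Le, Le Hung, Levin and Morra \cite{OBW} introduced the set of \emph{extremal weights} and proved that it is a lower bound for the set of modular weights. Their proof determines the singularities of a family of potentially crystalline deformation rings. The purpose of this paper is to prove their theorem without doing so.

\subsection{Results}\label{sec:results}

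Let $n\geq 2$. Let $F$ be a CM field with maximal totally real subfield $F^+\neq\Q$, such that all places $\fp\mid p$ of $F^+$ split in $F$. Let $G_{/F^+}$ be a unitary group in $n$ variables which is split by $F$, compact at infinity and quasisplit at the finite places. Let $\mathcal{G}_n$ be the group of Clozel--Harris--Taylor. For $\rbar:G_{F^+}\to\mathcal{G}_n(\F)$, write $\rbar_p=(\rbar_\fp)_{\fp\mid p}$ for the associated $n$-dimensional local representations and $W(\rbar)$ for the set of modular Serre weights, normalized as in \cite[\S 5.5.1]{OBW}. We call $\rbar$ \emph{potentially diagonalizably automorphic} if it has an automorphic lift which is potentially diagonalizable \cite[\S 1.4]{BLGGT} at every $\fp\mid p$. Genericity and the set $W_\extr(\rbar_p)$ are defined in \S\ref{sec:types} and Definition \ref{defn:extr}.

\begin{thm}[``Modularity of extremal weights'', {\cite[Theorems 1.1.4 and 5.5.5]{OBW}}]\label{thm:main}
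Suppose that $\rbar$ is automorphic, that $\rbar(G_{F(\zeta_p)})$ is adequate, and that each $\rbar_\fp$ is $6e_\fp(n-1)$-generic, where $e_\fp$ is the absolute ramification index of $\fp$. These conditions are equivalent:
\begin{enumerate}
\item $W_\extr(\rbar_p)\cap W(\rbar)\neq\emptyset$;
\item $W_\extr(\rbar_p)\subset W(\rbar)$;
\item $\rbar$ is potentially diagonalizably automorphic.
\end{enumerate}
\end{thm}

No result of \cite{OBW} is used in the proof. The substantial inputs, all of which are also inputs of \cite{OBW}, are Jantzen's decomposition of Deligne--Lusztig representations, Kisin's theory of crystalline representations and their deformations, Taylor--Wiles patching, and the change of type theorem for potentially diagonalizable lifts. Each is stated where it is needed.

\begin{rmk}
Ordinary weights were treated in \cite{GG}, and tame $\rbar_p$ with $p$ unramified in \cite{LLL}. Le and Le Hung \cite{LLH} have since extended the method of \cite{OBW} to all predicted weights of very generic tame representations. For $n=3$, Bartlett, Le Hung and Levin \cite{BLHL} prove that all potentially crystalline representations of Hodge--Tate weights $(2,1,0)$ are potentially diagonalizable, which gives much more in that dimension. We know of no proof of Theorem \ref{thm:main} for general $n$ other than the original one.
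\end{rmk}

\subsection{Geometric methods: minors of Frobenius}

The proof in \cite{OBW} joins two extremal weights which differ by a simple reflection by a chain of up to $2e+1$ tame types. It shows that the deformation rings of these types are normal domains, by a reduction to Pappas--Rapoport local models, and compares multiplicities of cycles along the chain. Controlling the chain requires a semicontinuity theorem for shapes, a ramified version of Herzig's set of weights, and a study of the Bruhat order on the admissible set.

We keep the plan of moving by one simple reflection at a time, but need none of these ingredients. For a set $S$ of rows, let $h_S(\rhobar)$ be the least valuation, suitably weighted, of a minor of Frobenius with rows $S$. Tame types and Serre weights have explicit numbers $h_S$ as well, and
\[
h_S(\text{type})\leq h_S(\text{weight})\leq h_S(\rhobar)
\]
whenever the weight is modular and occurs in the type. For an extremal weight, the second inequality is an equality along a complete flag of sets $S$.

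The normalized principal minors give elements $H_S$ of the deformation ring of a type, which we call \emph{partial Hasse invariants}. They divide a power of $p$, and $H_S$ is a unit exactly when the two outer terms above are equal. Now let two flags differ in one member, $S'$ being replaced by $S$, and suppose the weight for the first flag is modular. Among the modular weights with equality on the common part of the flags, take one with $h_S$ maximal. It is then the only modular weight in a suitable type, and $H_{S'}$ vanishes on the special fiber of the support of the patched module of that type. If $H_S$ were not a unit, it would vanish on a component of this special fiber, by the principal ideal theorem. A tangent space estimate shows that the locus $H_S=H_{S'}=0$ is too small for this. So the weight is extremal for the second flag.

Several ideas are borrowed. The use of simple reflections and of a block triangular form of Frobenius comes from \cite{LLLM,OBW}, and the lift in \S\ref{sec:PD} is the maximally ordinary lift of \cite[\S 3.8]{OBW}. The types attached to a weight are those used for weight elimination in \cite{LLL}. The mod $p$ monodromy condition and its use for dimension counts come from \cite{LLLM,LLL,MLM}. Valuations of minors are a standard tool for Mirkovi\'c--Vilonen polytopes \cite{AK,Kam}, and fixed points of Frobenius in the apartment are used for Kisin varieties in \cite{CN}. For $n=2$, the $H_S$ are the familiar functions with product $p$ which appear in \cite{EGS,CEGS}.

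We do not recover the structure theorem for singular deformation rings \cite[Theorem 4.1.1]{OBW}, and we do not revisit the other applications in that paper.

\subsection{Overview}
In \S\ref{sec:prelim} we define the numbers $h_S$ for types and weights. In \S\ref{sec:BK} we treat Breuil--Kisin modules mod $p$ and their minors. \S\ref{sec:def} contains the construction of the $H_S$, the dimension estimate, and one potentially diagonalizable lift. The theorem is proved in \S\ref{sec:mainresults}.

\subsection{Notation}
Let $E/\Q_p$ be a sufficiently large finite extension, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$.

\subsubsection{Weyl groups}
Let $W=S_n$, with longest element $w_0$, and let $\tW=\Z^n\rtimes W$ act on $\R^n$. We identify $t_\nu w\in\tW$ with the matrix $v^\nu w$, where $w$ sends the $i$th basis vector to the $w(i)$th. Put $\varphi(t_\nu w)=t_{p\nu}w$ and $\deg(t_\nu w)=\sum_i\nu_i$. The base alcove is $A_0=\{z_1>\dots>z_n>z_1-1\}$; its stabilizer $\Omega$ is identified with $\Z$ by $\deg$. Let $\tW^+$ (resp.\ $\tW_1^+$) be the set of elements taking $A_0$ into the region where all $z_i-z_{i+1}$ are positive (resp.\ lie in $(0,1)$). Put $\eta=(n-1,\dots,1,0)$, $\tw_h=w_0t_{-\eta}$ and $[n]=\{1,\dots,n\}$. For $S\subset[n]$ put $z_S=\sum_{i\in S}z_i$. We fix
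\[
y=(2^{-1},2^{-2},\dots,2^{-n})\in A_0.
\]
Its stabilizer in $\tW$ is trivial, and the numbers $y_S$ are distinct modulo $\Z$.

\subsubsection{Loop groups}
For a matrix of series in a fractional power of $v$, $\val$ denotes the least exponent of $v$ which occurs. Put $\partial=v\frac{d}{dv}$. Let $\fii(R)\subset\Mat_n(R[\![v]\!])$ be the ring of matrices which are lower triangular mod $v$, let $\cI(R)$ be its unit group, and let $\fii_1(R)$ be the ideal of matrices which are strictly lower triangular mod $v$. For any rational $x\in A_0$,
\begin{equation}\label{eq:iwahori}
g\in\fii\iff\val(v^{-x}gv^x)\geq0,\qquad g\in\fii_1\iff\val(v^{-x}gv^x)>0.
\end{equation}
The group $\Omega$ normalizes $\cI$. The diagonal torus is denoted by $T$.

\subsubsection{Galois theory}
Until \S\ref{sec:mainresults}, $K/\Q_p$ is a finite extension with uniformizer $\pi$, residue field $k$, ramification index $e$ and residue degree $f$. Put
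\[
\ell=e(n-1),\qquad c=\ell/(p-1).
\]
Fix $\iota_0:\ovl{k}\cong\ovl{\F}$ and put $\iota_j(a)=\iota_0(a)^{p^{-j}}$. This identifies $\cJ=\Hom(k,\F)$ with $\Z/f\Z$. Let $E_j\in\cO[v]$ be the image under $\iota_j$ of the Eisenstein polynomial of $\pi$, and let $K_\infty=K(\pi^{1/p^\infty})$ for a compatible system of roots. The cyclotomic character has Hodge--Tate weight $1$. A lift \emph{of type $\tau$} is a potentially crystalline lift with Hodge--Tate weights $\eta$ at every embedding and (covariant) inertial type $\tau$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tame inertial types}\label{sec:types}

For $a\in\Z_{(p)}$ let $\omega_j^a$ be the character $g\mapsto\iota_j(g(\pi^a)/\pi^a)$ of $I_K$, or its Teichm\"uller lift. It depends only on $a$ modulo $\Z$, and $\omega_{j-1}^a=\omega_j^{pa}$. A \emph{tame type} is a sum $\tau=\bigoplus_{i=1}^n\omega_0^{a_i}$ which extends to the Weil group. Its \emph{depth} $d(\tau)$ is the least distance to $\Z$ of the numbers $p^t(a_i-a_k)$, for $t\geq0$ and $i\neq k$. Clearly $d(\tau)\leq1/n$.

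For $\tw=t_\nu s\in\tW^\cJ$ there is a unique $x=x(\tw)\in(\R^n)^\cJ$ such that
\begin{equation}\label{eq:fixed}
\tw_j(x_j)=px_{j-1}\qquad(j\in\cJ),
\end{equation}
and its coordinates lie in $\Z_{(p)}$. The type $\tau(\tw)=\bigoplus_i\omega_j^{x_{j,i}}$ is independent of $j$; it is the type $\tau(s,\nu)$ of \cite[Example 2.4.1]{MLM}. We call $\tw$ a \emph{presentation} of $\tau(\tw)$ if $x\in A_0^\cJ$. We call $\tw$ \emph{$m$-generic} if $m<\nu_{j,i}-\nu_{j,k}<p-m$ for all $j$ and all $i<k$. A representation $\rhobar:G_K\to\GL_n(\F)$ is \emph{$m$-generic} if $\rhobar^{\semis}|_{I_K}\cong\tau(\tw)$ for an $m$-generic $\tw$.

\begin{lemma}\label{lem:generic}
Let $m\geq1$ be an integer.
\begin{enumerate}
\item An $m$-generic $\tw$ is a presentation, and $d(\tau(\tw))\geq m/(p-1)$.
\item If $d(\tau)\geq m/(p-1)$, then $\tau$ has a presentation, and all its presentations are $(m-1)$-generic.
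\end{enumerate}
\end{lemma}
\begin{proof}
(1) The point $x$ is the fixed point of the contraction $z\mapsto(p^{-1}\tw_{j+1}(z_{j+1}))_j$. This map preserves the closed set where $\frac{m}{p-1}\leq z_{j,i}-z_{j,k}\leq1-\frac{m}{p-1}$ for $i<k$, and this set contains $\nu/p$.

(2) Choose $x_j\in A_0$ with $\tau=\bigoplus_i\omega_j^{x_{j,i}}$. Then $x_j$ and $px_{j-1}$ lie in one $\tW$-orbit, which gives a presentation. The bound follows from $\nu_j=px_{j-1}-s_j(x_j)$, because the coordinates of $x_j$ differ by less than $1$.
\end{proof}

\subsection{Combinatorics of Serre weights}\label{sec:weights}

A \emph{label} is a pair $\xi=(\tw_1,\kappa)\in(\tW_1^+\times\Z^n)^\cJ$, taken modulo $(\tw_1,\kappa)\sim(t_\mu\tw_1,\kappa-\mu)$ for $\mu$ fixed by $W^\cJ$. If $t_\kappa$ is $0$-generic, let $\sigma_\xi$ be the irreducible representation of $\GL_n(k)$ over $\F$ with highest weight
\begin{equation}\label{eq:highest}
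\big(\varphi(\tw_{1,j-1})(\kappa_j)-\eta\big)_{j\in\cJ}.
\end{equation}
This is the Serre weight $F_{(\tw_1,\kappa)}$ of \cite{MLM,OBW}. For $b\in W^\cJ$ put
\[
\tw_b(\xi)=t_\kappa\, b\,t_{-\eta}\,\tw_1.
\]
An element of $\tW_1^+$ is determined up to central translations by its image in $W$, which is arbitrary. So $\xi\mapsto\tw_b(\xi)$ is a bijection from labels to $\tW^\cJ$. We write $\tw\mapsto\xi_b(\tw)$ for its inverse. Explicitly, if $\tw=t_\nu s$ and $\tw_1$ lifts $b^{-1}s$, then
\begin{equation}\label{eq:xib}
\xi_b(\tw)=\big(\tw_1,\ \tw\tw_1^{-1}\tw_h^{-1}(0)\big).
\end{equation}

Let $\cS$ be the disjoint union, over $j\in\cJ$, of copies of the set of nonempty subsets of $[n]$. If $S\in\cS$ lies over $j$ and $z\in(\R^n)^\cJ$, we write $z_S$ for $(z_j)_S$. The \emph{flag} $\cF(b)\subset\cS$ of $b\in W^\cJ$ consists of the sets $b_j(\{i,\dots,n\})$ over $j$, for $i\in[n]$ and $j\in\cJ$. We say that $b$ and $b'$ are \emph{adjacent} if $b^{-1}b'$ is a simple reflection of $W^\cJ$. In that case their flags differ in exactly one member. Define
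\[
h_S(\tw)=\tw(y)_S+e\binom{|S|}{2},\qquad h_S(\xi)=h_S(\tw_b(\xi))\ \text{ for any $b$ with }S\in\cF(b).
\]
The second number does not depend on $b$, since $\tw_b(\xi)(y)_S$ is $\kappa_S$ plus the sum of the last $|S|$ coordinates of $\tw_{1,j}(y)-\eta$. The numbers $h_S(\tw)$ for $S\in\cF(b)$ determine $\tw(y)$, and hence $\tw$. Therefore
\begin{equation}\label{eq:determine}
\xi=\xi_b(\tw)\iff h_S(\xi)=h_S(\tw)\text{ for all }S\in\cF(b).
\end{equation}

Let $\tw=t_\nu s$ be $2(n-1)$-generic and $\tau=\tau(\tw)$. Inertial local Langlands attaches to $\tau$ the Deligne--Lusztig representation $\sigma(\tau)=R_s(\nu)$. Jantzen's theorem \cite{Jantzen}, in the form \cite[Proposition 2.3.7]{MLM}, says that $\xi\mapsto\sigma_\xi$ is a bijection from
\[
\Xi(\tw)=\big\{(\tw_1,\tw\tw_2^{-1}(0)) : \tw_1\in(\tW_1^+)^\cJ,\ \tw_2\in(\tW^+)^\cJ,\ \tw_1\uparrow\tw_h^{-1}\tw_2\big\}
\]
to $\JH(\ovl{\sigma}(\tau))$. We use only one property of the partial order $\uparrow$: if $\widetilde u\uparrow\widetilde u'$ and $z\in\ovl{A}_0$, then $\widetilde u(z)\leq\widetilde u'(z)$. Here $\leq$ means that the difference is a nonnegative combination of positive roots.

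\begin{lemma}\label{lem:JH}
Let $\tw$ be $m$-generic with $m\geq2(n-1)$, and let $b\in W^\cJ$.
\begin{enumerate}
\item $\xi_b(\tw)\in\Xi(\tw)$.
\item If $\xi\in\Xi(\tw)$, then $h_S(\xi)\geq h_S(\tw)$ for all $S\in\cS$.
\item If $\xi\in\Xi(\tw)$, then $\tw_b(\xi)$ is $(m-2(n-1))$-generic and has the same degree as $\tw$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $\tw_2=\tw_h\tw_1$ and use \eqref{eq:xib}. Now let $\xi=(\tw_1,\kappa)\in\Xi(\tw)$, so that $\tw=t_\kappa u\tw_2$ with $u\in W^\cJ$. For $z\in\ovl{A}_0$ and every $u'\in W^\cJ$ we have
\[
\tw_1(z)-\eta\leq w_0\tw_2(z)\leq u'\tw_2(z).
\]
With $z=y$ and $u'=b^{-1}u$ this gives $b^{-1}\tw_b(\xi)(y)\leq b^{-1}\tw(y)$. Summing the last coordinates gives (2), and summing all of them gives the equality of degrees. The coordinates of $\tw_{1,j}(0)-\eta$ increase by steps $0$ or $1$. With $z=0$, the inequality shows that the coordinates of $\tw_{2,j}(0)$ lie between the first and last of them. So the translation parts of $\tw$ and $\tw_b(\xi)$ differ by at most $n-1$ in each coordinate, which proves (3).
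\end{proof}

\section{Breuil--Kisin modules}\label{sec:BK}

In this section and the next, $\rhobar:G_K\to\GL_n(\F)$ is $6\ell$-generic. By Lemma \ref{lem:generic},
\begin{equation}\label{eq:rhodepth}
6c\leq d(\rhobar^{\semis}|_{I_K})\leq1/n.
\end{equation}

\subsection{Models and extremal weights}

Let $R$ be a complete Noetherian local $\cO$-algebra with finite residue field. Fontaine's anti-equivalence attaches to $\rho:G_{K_\infty}\to\GL_n(R)$ an \'etale $\varphi$-module $\cM(\rho)=\bigoplus_{j\in\cJ}\cM_j$, where $\cM_j$ is free over the $\mathfrak{m}_R$-adic completion of $R(\!(v)\!)$. We write a basis of $\cM_j$ as a column $\bff_j$, and define $X_j$ by $\phi(\bff_{j-1})=X_j\bff_j$. Replacing $\bff$ by $g\bff$ replaces $X_j$ by $\varphi(g_{j-1})X_jg_j^{-1}$, where $\varphi$ is $R$-linear and $\varphi(v)=v^p$. Our matrices are the transposes of those in \cite{MLM,OBW}.

Let $K'/K$ be unramified of degree $n!$, with residue field $k'$. Put $e'=\#k'-1$, $L=K'(\pi^{1/e'})$ and $u=v^{1/e'}$. Every tame type is trivial on $I_L$. A \emph{model of $\rho$ of type $\tau$} is a Breuil--Kisin module $\fM$, free of rank $n$ over $(W(k')\otimes R)[\![u]\!]$ and of height at most $n-1$, with descent data from $L$ to $K$ such that inertia acts on each component of $\fM/u\fM$ through $\tau^\vee$, together with an identification of $(\fM[1/u]^\wedge)^{\Gal(L/K)}$ with $\cM(\rho)$.

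Let $\tw=t_\nu s$ be a presentation of $\tau$ and $x=x(\tw)$. Diagonalizing the action of inertia, one finds a basis $\bff$ of $\cM(\rho)$ such that $\beta_j=v^{-x_j}\bff_j$ is a basis of every component of $\fM$ above $j$. We call such an $\bff$ \emph{adapted}. Write $X_j=\tw_jA_j$. By \eqref{eq:fixed}, the matrix of Frobenius in the basis $\beta$ is
\begin{equation}\label{eq:C}
C_j=v^{-px_{j-1}}X_jv^{x_j}=s_j\,v^{-x_j}A_jv^{x_j}.
\end{equation}
By \eqref{eq:iwahori}, the height condition says that $A_j$ and $E_j^{n-1}A_j^{-1}$ lie in $\fii(R)$. Conversely, a basis of $\cM(\rho)$ with this property is adapted to a model of type $\tau$. This is the dictionary of \cite[\S 5.1 and Proposition 5.4.2]{MLM}.

\begin{defn}[{\cite[\S\S 3.4, 3.6, 3.7]{OBW}}]\label{defn:extr}
The set $W_\extr(\rhobar)$ consists of the weights $\sigma_{\xi_b(\tw)}$, where $b\in W^\cJ$, $\tw=t_\nu s$ is $(\ell+1)$-generic, and $\cM(\rhobar)$ has a basis in which, for all $j$,
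\begin{gather}
X_j\in\tw_j\,\cI(\F)\,v^{e\,s_j^{-1}b_j(\eta)}\,\cI(\F),\label{eq:shape}\\
X_j^{-1}\partial X_j\in v^{-e}\fii.\label{eq:mono}
\end{gather}
\end{defn}

\begin{rmk}
With $w=b^{-1}s$, condition \eqref{eq:shape} says that $\rhobar$ has shape $t_{w^{-1}(e\eta)}$ with respect to $\tau(\tw)$, condition \eqref{eq:mono} is the mod $p$ monodromy condition, and \eqref{eq:xib} is the formula for the weight in \cite[\S 3.6]{OBW}. That paper also normalizes the degree of $\tw$, and asks that an auxiliary type, within $n-1$ of $\tw$, be $(\ell+1)$-generic. Neither requirement changes the set. The first is arranged by the substitution \eqref{eq:omega} below, and the second follows from Lemma \ref{lem:depth}.
\end{rmk}

\subsection{Comparison of models}

The following lemmas are variants of \cite[Proposition 7]{Enns} and \cite[Lemmas 5.2.2 and 5.4.4]{MLM}.

\begin{lemma}\label{lem:depth}
If $\rhobar$ has a model of tame type $\tau$ over a finite extension of $\F$, then $d(\tau)\geq5c$. In particular $\tau$ has presentations, and they are $(5\ell-1)$-generic.
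\end{lemma}
\begin{proof}
After enlarging $\F$, the restriction $\rhobar|_{G_{K'}}$ is an iterated extension of characters. So the model has a complete flag of saturated submodules stable under $\phi$ and inertia. A graded piece has generators $\beta_j$, for $j\in\Z/(f\cdot n!)\Z$, on which inertia acts by $\omega_j^{-a_j}$, and $\phi(\beta_{j-1})$ is a unit times $v^{t_j}\beta_j$ with $0\leq t_j\leq\ell$. In the invariant basis $v^{a_j}\beta_j$, Frobenius has valuations $m_j=pa_{j-1}+t_j-a_j$. The corresponding character of $\rhobar^{\semis}|_{I_K}$ is therefore $\omega_j^{z_j}$, where $pz_{j-1}-z_j=m_j$. Thus
\[
z_j-a_j=\sum_{i\geq1}p^{-i}t_{j+i}\in[0,c].
\]
As the piece varies, $\omega_j^{a_j}$ runs through the characters of $\tau$. Now use \eqref{eq:rhodepth} and Lemma \ref{lem:generic}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\rho$ lift $\rhobar$ to a finite local $\F$-algebra $R$. Let $\bff$ and $\bff'=g\bff$ be adapted to two models of $\rho$, for presentations $\tw$ and $\tw'$. Then $g\in\delta\,\cI(R)^\cJ$ for some $\delta\in\Omega^\cJ$, and $\delta=1$ if $\deg\tw=\deg\tw'$. In particular, $\rho$ has at most one model of each type.
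\end{lemma}
\begin{proof}
Put $G_j=v^{-x'_j}g_jv^{x_j}$. Then $\varphi(G_{j-1})=C'_jG_jC_j^{-1}$, so $p\val G_{j-1}\geq\val G_j-\ell$. Hence $\val G_j\geq-c$ for all $j$, and by symmetry $\val G_j^{-1}\geq-c$.

Fix $j$ and drop it from the notation. Since $(G^{-1}G)_{kk}=1$, for each $k$ there is an $i$ with $\val(G^{-1})_{ki}+\val G_{ik}\leq0$. Then $|\val G_{ik}|\leq c$, so $x_k$ is within $c$ of $x'_i$ modulo $\Z$. The $x_k$ are at least $5c$ apart modulo $\Z$, so $k\mapsto i$ is a bijection. This gives $\delta\in\tW$ such that all coordinates of $\delta^{-1}(x')-x$ have size at most $c$. It follows that $\delta^{-1}(x')\in A_0$, so $\delta\in\Omega$. Moreover $v^{-x}(\delta^{-1}g)^{\pm1}v^x$ has valuation at least $-2c$. Its exponents lie in the sets $x_k-x_i+\Z$, which do not meet $[-2c,0)$. So $\delta^{-1}g\in\cI(R)$.

If $\deg\tw=\deg\tw'$, then $x$ and $x'$ have the same sum of coordinates by \eqref{eq:fixed}. So $|\deg\delta|\leq nc<1$, and $\delta=1$.
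\end{proof}

\begin{lemma}\label{lem:contract}
Let $X$ be the Frobenius matrices, in an adapted basis, of a model of a lift of $\rhobar$ to an $\F$-algebra $R$. Then $\Phi(Z)_j=X_j^{-1}\varphi(Z_{j-1})X_j$ defines a topologically nilpotent endomorphism of $\fii_1(R)^\cJ$. If $g\in\cI(R)^\cJ$, then $\varphi(g_{j-1})X_jg_j^{-1}\in T(R)X_j\cI(R)$.
\end{lemma}
\begin{proof}
Put $m(Z)=\min_j\val(v^{-x_j}Z_jv^{x_j})$. On $\fii_1(R)^\cJ$ this is at least $5c$, by Lemma \ref{lem:depth}. So \eqref{eq:C} gives $m(\Phi(Z))\geq p\,m(Z)-\ell\geq m(Z)+4\ell$. For the last claim write $g=t(1+Z)$ with $t\in T(R)^\cJ$ and $Z\in\fii_1(R)^\cJ$. Then $\varphi(g_{j-1})X_j=t_{j-1}X_j(1+\Phi(Z)_j)$.
\end{proof}

\subsection{Minors}\label{sec:minors}

Let $R$ be an $\F$-algebra, and let $\Delta_{S,Q}$ denote the minor with rows $S$ and columns $Q$. We call $A\in\Mat_n(R[\![v]\!])$ \emph{bounded} if $\det A$ is $v^{e\binom n2}$ times a unit and
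\begin{equation}\label{eq:bounded}
\val\Delta_{S,Q}(A)\geq e\binom{|S|}{2}+y_S-y_Q\qquad\text{whenever }|S|=|Q|.
\end{equation}
The inequalities say that $\bigwedge^i(v^{-y}Av^y)$ has valuation at least $e\binom i2$ for all $i$. For bounded $A$, let $H_S(A)\in R$ be the coefficient of $v^{e\binom{|S|}2}$ in $\Delta_{S,S}(A)$. An element of $v^{-y}\cI v^y$ is an invertible diagonal matrix plus terms of positive valuation. So multiplying $A$ by $\cI(R)$ on either side preserves boundedness and multiplies each $H_S(A)$ by a unit.

Suppose that $X=\tw A$, where $\tw=t_\nu s$ and each $A_j$ is bounded. For $S\in\cS$ over $j$, the \emph{partial Hasse invariant} of $X$ relative to $\tw$ is
\[
H_S=H_{s_j^{-1}(S)}(A_j).
\]
If $R$ is a field we also put
\[
h_S(X)=\min_{|Q|=|S|}\big(\val\Delta_{S,Q}(X_j)+y_Q\big).
\]
This number makes no reference to $\tw$. By the Cauchy--Binet formula it depends only on $T(R)X_j\cI(R)$.

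\begin{lemma}\label{lem:hH}
If $R$ is a field, then $h_S(X)\geq h_S(\tw)$, with equality if and only if $H_S\neq0$.
\end{lemma}
\begin{proof}
We have $\Delta_{S,Q}(X_j)=\pm v^{\nu_S}\Delta_{s_j^{-1}(S),Q}(A_j)$ and $\tw(y)_S=\nu_S+y_{s_j^{-1}(S)}$. Apply \eqref{eq:bounded}. Equality there can only hold for a principal minor, because the numbers $y_Q$ are distinct modulo $\Z$.
\end{proof}

Given a chain $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_r=[n]$, we call $S_a\setminus S_{a-1}$ the $a$th \emph{block} and write $n_a$ for its size. Let $\fn\subset\fii$ consist of the matrices whose $(i,k)$ entry is zero unless $i$ lies in a later block than $k$.

\begin{lemma}\label{lem:gauss}
Suppose that $A$ is bounded and that all $H_{S_a}(A)$ are units. Then $A=NMN'$, functorially in $R$, where $N\in1+\fn(R)$, $N'\in\cI(R)$, and $M$ is block diagonal with blocks $v^{e|S_{a-1}|}M_a$. Each $M_a$ is integral and lower triangular mod $v$, with determinant $v^{e\binom{n_a}2}$ times a unit. Its $(i,i)$ entry has constant term $H_{S_{a-1}\cup\{i\}}(A)/H_{S_{a-1}}(A)$.
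\end{lemma}
\begin{proof}
Each $\Delta_{S_a,S_a}(A)$ is $v^{e\binom{|S_a|}2}$ times a unit, so block Gaussian elimination is possible over $R(\!(v)\!)$. For $k$ in the $a$th block it gives
\[
N_{ik}=\pm\frac{\Delta_{(S_a\setminus\{k\})\cup\{i\},\,S_a}}{\Delta_{S_a,S_a}}\quad(i\notin S_a),\qquad
M_{ik}=\pm\frac{\Delta_{S_{a-1}\cup\{i\},\,S_{a-1}\cup\{k\}}}{\Delta_{S_{a-1},S_{a-1}}}\quad(i\in S_a\setminus S_{a-1}),
\]
and the transposed formula for the unipotent matrix $N'$. All assertions now follow from \eqref{eq:bounded}.
\end{proof}

\begin{cor}\label{cor:shape}
Over $\F$, condition \eqref{eq:shape} holds for all $j$ if and only if all $A_j$ are bounded and $H_S\neq0$ for all $S\in\cF(b)$.
\end{cor}
\begin{proof}
The second condition is invariant under $\cI$ on both sides and holds for $A_j=v^{e\,s_j^{-1}b_j(\eta)}$. The converse is Lemma \ref{lem:gauss} with blocks of size one.
\end{proof}

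\section{Some potentially crystalline deformation rings}\label{sec:def}

\subsection{Hasse invariants and monodromy}

For a tame type $\tau$, let $R^\tau$ be the reduced $\cO$-flat quotient of the framed deformation ring $R^\square$ of $\rhobar$ which classifies lifts of type $\tau$. We use the following results of Kisin.
\begin{itemize}
\item[(K1)] If $R^\tau\neq0$, it is equidimensional of dimension $1+n^2+ef\binom n2$ \cite[Theorem 3.3.8]{Kis08}.
\item[(K2)] The Breuil--Kisin lattices of bounded height in an \'etale $\varphi$-module over an Artinian ring are represented by a projective scheme, compatibly with base change \cite[Proposition 1.3]{Kis08}.
\item[(K3)] A lift of type $\tau$ over the integers of a finite extension of $E$ has a unique model, and it has type $\tau$. At each zero of $E_j$, the elementary divisors of $C_j$ are given by the corresponding Hodge--Tate weights. Over the open unit disc the model carries a meromorphic derivation $\nabla$ over $\partial$ which commutes with the descent data, vanishes mod $u$, and satisfies $\nabla\phi=p\phi\nabla$. It has at most simple poles, at the zeros of the Eisenstein polynomial and of its images under powers of $\varphi$ \cite[\S\S 1.2, 1.3, 2.1]{Kis06}.
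\end{itemize}
In (K3), Kisin's theory is applied over $L$; the coefficients and descent data come from functoriality.

\begin{prop}\label{prop:universal}
Suppose that $R^\tau\neq0$. Then $d(\tau)\geq5c$, and the universal lift has a model of type $\tau$. Fix a presentation $\tw$ and an adapted basis, and write $X=\tw A$.
\begin{enumerate}
\item The $A_j$ are bounded modulo $\varpi$, and each partial Hasse invariant lifts to an element $H_S\in R^\tau$ which divides a power of $p$.
\item Condition \eqref{eq:mono} holds over $R^\tau/\varpi$.
\end{enumerate}
\end{prop}
\begin{proof}
The bound on the depth follows from (K3) and Lemma \ref{lem:depth}. Over an Artinian quotient of $R^\tau$, the models of type $\tau$ form a closed subscheme of the scheme in (K2). By Lemma \ref{lem:rigid} its closed fiber is $\Spec\F$ or empty, so it is a closed subscheme of the base. In the limit, the existence of a model is cut out by an ideal of $R^\tau$. This ideal vanishes at all characteristic zero points by (K3), so it is zero.

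(1) By (K3), $E_j^{\binom{|S|}2}$ divides $\Delta_{S,Q}(A_j)$ at every characteristic zero point. By Weierstrass division it does so over $R^\tau$. For the determinant the quotient is a unit, as it is a unit at such a point. Since $A_j\in\fii$, we have $\val\Delta_{S,Q}(A_j)\geq y_S-y_Q$. The quotient has the same valuation, because $E_j(0)\in p\cO^\times$ is not a zero divisor. As $E_j\equiv v^e$ mod $\varpi$, this proves \eqref{eq:bounded}. Because $A_j(0)$ is triangular, $H_S(A_j\bmod\varpi)$ is the reduction of
\[
E_j(0)^{-\binom{|S|}2}\prod_{i\in S}(A_j)_{ii}(0)\in R^\tau.
\]
This element divides $\det A_j(0)$, which is a unit times a power of $p$.

(2) Put $B_j=E_j^{n-1}C_j^{-1}\partial C_j\in\Mat_n(R^\tau[\![u]\!])$. Modulo $p$, \eqref{eq:C} gives
\[
C_j^{-1}\partial C_j=v^{-x_j}(X_j^{-1}\partial X_j)v^{x_j}+\mathrm{diag}(x_j).
\]
By \eqref{eq:iwahori}, it suffices to show that the remainder of $B_j$ on division by $E_j^{n-2}$ vanishes mod $\varpi$. The kernels of the reduced finite flat quotients $\Lambda$ of $R^\tau$ form a filtered family with zero intersection. By compactness, each power of the maximal ideal contains one of them. So we may work over such a $\Lambda$.

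Give $\Lambda[1/p]$ the $p$-adic norm with unit ball $\Lambda$. Put $r=|p|^{1/e}$, and let $\|\sum a_tv^t\|=\max|a_t|r^t$ for series in $u$ which converge on $|v|\leq r$. Multiplication by $E_j$ multiplies this norm by $r^e$, and $\varphi(E_{j-1})/p$ is a unit whose inverse has norm one. Apply (K3) to the factors of $\Lambda[1/p]$ and write $\nabla\beta_j=E_j^{-1}P_j\beta_j$. Then $P_j$ converges on $|v|\leq r$, and $\nabla\phi=p\phi\nabla$ reads
\begin{equation}\label{eq:connection}
B_j+E_j^{n-2}P_j=\frac{p}{\varphi(E_{j-1})}\,(E_j^{n-1}C_j^{-1})\,\varphi(P_{j-1})\,C_j.
\end{equation}
The exponents of $v$ in the $(i,k)$ entry of $P_j$ are positive and lie in $x_{j,k}-x_{j,i}+\Z$. So they are at least $5c$, and $\|\varphi(P_j)\|\leq r^{5\ell}\|P_j\|$. With $\mu=\max_j\|P_j\|$, equation \eqref{eq:connection} gives $r^{\ell}\mu\leq\max(1,r^{5\ell}\mu)$, whence $\mu\leq r^{-\ell}$. So the right side of \eqref{eq:connection} has norm at most $r^{4\ell}$. Weierstrass division by $E_j^{n-2}$ does not increase the norm of the remainder. The remainder of $B_j$ thus has norm at most $r^{4\ell}$ and degree less than $\ell$ in $v$. Its coefficients therefore lie in $\varpi\Lambda$.
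\end{proof}

\subsection{The dimension estimate}

The mod $p$ cyclotomic character restricts to $\omega_0^{e/(p-1)}$ on inertia. By \eqref{eq:rhodepth}, it is nontrivial and is not a constituent of $\ad\rhobar$. This has the following well-known consequence (cf.\ \cite[Proposition 3.12]{LLLM}).

\begin{lemma}\label{lem:restrict}
Two lifts of $\rhobar$ to the dual numbers $\F[\epsilon]$ which agree on $G_{K_\infty}$ are equal.
\end{lemma}
\begin{proof}
By d\'evissage, it suffices to show that a cocycle $z:G_K\to V$ which vanishes on $G_{K_\infty}$ is zero, for $V$ an irreducible constituent of $\ad\rhobar$. Let $K^t$ be the maximal tame extension and $K^+=K^t(\mu_{p^\infty})$. The group $G_K$ acts trivially on $\Gal(K^+/K^t)$ and nontrivially on $\Gal(K^t(\pi^{1/p})/K^t)=\F_p(1)$. So $\pi^{1/p}\notin K^+$. By Kummer theory $\Gal(K^+K_\infty/K^+)=\Z_p(1)$ and $G_K=G_{K^+}G_{K_\infty}$. As $V$ is tame, $z|_{G_{K^+}}$ is an equivariant homomorphism $\Z_p(1)\to V$, so it is zero. Hence $z=0$.
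\end{proof}

\begin{thm}\label{thm:dimension}
Keep the notation of Proposition \ref{prop:universal}, and let $b\in W^\cJ$.
\begin{enumerate}
\item If $H_Q$ is a unit for all $Q\in\cF(b)$, then $R^\tau$ is a power series ring over $\cO$.
\item Let $b'$ be adjacent to $b$, and let $S\in\cF(b)$ and $S'\in\cF(b')$ be the members in which the flags differ. If $H_Q$ is a unit for all $Q\in\cF(b)\cap\cF(b')$, then
\[
\dim R^\tau/(\varpi,H_S,H_{S'})<\dim R^\tau/\varpi.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Adjoin to $R^\tau/\varpi$ the $nf$ coordinates of a universal element $t$ of the formal completion of $T^\cJ$ at $1$, and replace the adapted basis $\bff$ by $t\bff$. This preserves boundedness and \eqref{eq:mono}, and multiplies each $H_Q$ by a unit. By (K1) the resulting ring $R$ has dimension
\[
D=n^2+nf+ef\binom n2.
\]
Apply Lemma \ref{lem:gauss} to each $A_j$, for the chain given by the Hasse invariants assumed to be units. All blocks have size one, except for a single block $M_a$ of size two in case (2). Let $d_j$ be the rank over $\F[\![v]\!]$ of the module $\fn$ at $j$. Thus $\sum_jd_j$ is $f\binom n2$ in case (1) and $f\binom n2-1$ in case (2).

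In case (1) put $\Lambda=R$. In case (2) we may assume that $R/(H_S,H_{S'})\neq0$. The coset $M_a\cI$ defines a morphism from its spectrum to the affine flag variety of $\GL_2$. By Lemma \ref{lem:gauss}, $M_a$ lies in $\fii_1$ there, and its determinant has valuation $e$. So the image lies in the union of the Schubert cells of
\[
\begin{pmatrix}v^i&0\\0&v^{e-i}\end{pmatrix}\ (0<i<e)\qquad\text{and}\qquad\begin{pmatrix}0&v^i\\v^{e-i}&0\end{pmatrix}\ (0<i\leq e).
\]
Their dimensions are $|2i-e|$ and $|2i-e-1|$, which are at most $e-1$. Let $\Spec\Lambda$ be the fiber through the closed point. Then $\dim R/(H_S,H_{S'})\leq e-1+\dim\Lambda$.

We claim that, in both cases, the tangent space $\mathfrak t$ of $\Lambda$ satisfies
\begin{equation}\label{eq:tangent}
\dim_\F\mathfrak t\leq n^2+nf+e\textstyle\sum_jd_j.
\end{equation}
In case (1) the right side is $D$, so $R$ and $R^\tau/\varpi$ are regular, and (1) follows by flatness. In case (2) it is $D-e$, so $\dim R/(H_S,H_{S'})\leq D-1$, and (2) follows.

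A bar denotes the value at the closed point. For a tangent vector write $X_j=\ovl{X}_j(1+\epsilon Y_j)$; the $Y_j$ depend linearly on the vector. Since $\dim\fii/\fii_1=n$, the claim follows from the two steps below.

\emph{Step 1: the classes of $Y_j$ modulo $\fii$ span a space of dimension at most $ed_j$.}
We drop the index $j$. By the definition of $\Lambda$, a tangent vector has $M\in\ovl{M}\,\cI(\F[\epsilon])$. Write $N=\ovl{N}(1+\epsilon U)$ with $U\in\fn=\fn(\F)$. Then $X$ has the same coset modulo $\cI(\F[\epsilon])$ as
\[
X(U)=\tw\,\ovl{N}(1+\epsilon U)\ovl{M},
\]
and $Y\equiv(\ovl{M}\,\ovl{N}')^{-1}U(\ovl{M}\,\ovl{N}')$ modulo $\fii$. So the class of $Y$ depends only on $U$ modulo $\fn'=\ovl{M}\fn\ovl{M}^{-1}$. We have $v^\ell\fn\subset\fn'\subset\fn$. The first inclusion holds because $\ovl{M}$ and $v^\ell\ovl{M}^{-1}$ lie in $\fii$. The second follows from the form of $\ovl{M}$, since for each block $v^e\ovl{M}_a^{-1}$ is integral and lower triangular mod $v$.

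Put $\Theta=(\tw\ovl{N})^{-1}\partial(\tw\ovl{N})\in\mathrm{diag}(s^{-1}\nu)+\fn$ and $\mathcal D(U)=\partial U+[\Theta,U]$. The coefficient of $\epsilon$ in $X(U)^{-1}\partial X(U)$ is $\ovl{M}^{-1}\mathcal D(U)\ovl{M}$. Condition \eqref{eq:mono} is invariant under right multiplication by $\cI$ and holds for $\ovl{X}$. So it holds for $X(U)$ exactly when $U$ lies in
\[
\mathfrak s=\{U\in\fn:\mathcal D(U)\in v^{-e}\fn'\}.
\]
Thus every tangent vector has $U\in\mathfrak s$. Also $\fn'\subset\mathfrak s$, because $X(U)\in\ovl{X}\,\cI(\F[\epsilon])$ for $U\in\fn'$.

On $\fn/v^\ell\fn$, the operator $\mathcal D$ is triangular for the filtration by distance from the diagonal blocks. Its eigenvalues have the form $m+\nu_i-\nu_k$ with $0\leq m\leq\ell$ and $i\neq k$. They are nonzero in $\F$, since $\tw$ is $(5\ell-1)$-generic. Hence $\mathcal D$ embeds $\mathfrak s/v^\ell\fn$ into $v^{-e}\fn'/v^\ell\fn$, and
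\[
\dim\mathfrak s/\fn'\leq\dim v^{-e}\fn'/\fn'=ed_j.
\]

\emph{Step 2: the tangent vectors with $Y\in\fii_1^\cJ$ form a space of dimension at most $n^2$.}
Such a vector is a pair $(\rho,t)$. By Lemma \ref{lem:contract}, applied to $\ovl{X}$, there is a unique $Z\in\fii_1^\cJ$ with $Z-\Phi(Z)=Y$. In the basis $(1+\epsilon Z)t\bff$ of $\cM(\rho)$ the Frobenius matrices are $\ovl{X}$. This basis gives an isomorphism $\cM(\rho)\cong\cM(\rhobar)\otimes\F[\epsilon]$ lifting the identity. It corresponds to an element $g\in1+\epsilon\Mat_n(\F)$ with $\rho=g\rhobar g^{-1}$ on $G_{K_\infty}$. By Lemma \ref{lem:restrict}, $g$ determines $\rho$, and hence $\bff$. It then determines the basis $(1+\epsilon Z)t\bff$, and hence $t$. So there are at most $(\#\F)^{n^2}$ such vectors.
\end{proof}

\subsection{A potentially diagonalizable type}\label{sec:PD}

\begin{prop}\label{prop:PD}
There are a tame type $\tau^0$ with $R^{\tau^0}\neq0$, a presentation $\tw^0$ of it, and $b^0\in W^\cJ$, such that $H_S$ is a unit for all $S\in\cF(b^0)$ and every lift of $\rhobar$ of type $\tau^0$ is potentially diagonalizable.
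\end{prop}
\begin{proof}
Let $\rhobar_1,\dots,\rhobar_m$ be the graded pieces of a composition series, starting with the subrepresentation. Write $\rhobar_i=\Ind_{K_i}^K\ovl{\chi}_i$ with $K_i/K$ unramified. Divide $\{n-1,\dots,0\}$ into consecutive intervals $I_1>\dots>I_m$ with $\#I_i=\dim\rhobar_i$. Choose a crystalline character of $G_{K_i}$ whose Hodge--Tate weight at an embedding depends only on the induced embedding of the residue field, and runs through $I_i$ above each embedding of $K$. Twist it by a Teichm\"uller character to get a lift $\chi_i$ of $\ovl{\chi}_i$, and put $\rho_i=\Ind_{K_i}^K\chi_i$. Then $\bigoplus_i\rho_i$ is a lift of $\rhobar^{\semis}$ of some tame type $\tau^0$. By Lemma \ref{lem:depth} for $\rhobar^{\semis}$, this type is multiplicity free and has a presentation $\tw^0$.

By local duality, $H^2(G_K,-)$ vanishes on subquotients of $\ad\rhobar$. So the extension classes lift one after another, and $\rhobar$ has a lift $\rho$ with graded pieces $\rho_i$. At each step the class lies in $H^1(G_K,V)$ for a de Rham representation $V$ with positive Hodge--Tate weights. For such $V$ we have $H^1(G_K,B_{\mathrm{dR}}^+\otimes V)=0$, so $\rho$ is de Rham. Its inertial type $\tau^0$ is multiplicity free, so its monodromy operator vanishes. Thus $\rho$ is a lift of type $\tau^0$. It is potentially diagonalizable by \cite[Lemma 1.4.3(1)]{BLGGT}, because $\rho|_{G_{K'}}$ is triangular.

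Let $\ovl{\fM}$ be the model of $\rhobar$ of type $\tau^0$. The composition series filters it by saturated submodules, and the graded module is a model of $\rhobar^{\semis}$ of type $\tau^0$. By Lemma \ref{lem:rigid}, it is the reduction of the model of $\bigoplus_i\rho_i$. Over $K'$ the latter is a sum of rank one modules. By (K3) and the choice of weights, their Frobenius maps in a component above $j$ are units times $1,E_j,\dots,E_j^{n-1}$, in some order. So $\ovl{\fM}$ has a complete flag, stable under $\phi$ and inertia, with graded Frobenius maps units times $1,v^e,\dots,v^{\ell}$.

Fix $j$, and replace $\beta_{j-1}$ and $\beta_j$ by inertial eigenbases compatible with this flag, keeping the order of the characters. This multiplies $s_j^{-1}C_j$ on both sides by invertible matrices which are diagonal mod $u$, so it does not affect the vanishing of Hasse invariants. The diagonal entries of $s_j^{-1}C_j$ link vectors with the same inertial character, and the characters are distinct. So after conjugation by a permutation, $s_j^{-1}C_j$ is triangular with the diagonal entries just listed. The principal minor on the $i$ entries of least valuation has valuation $e\binom i2$. Hence the Hasse invariants are units along a flag $\cF(b^0)$.

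By Theorem \ref{thm:dimension}(1), all lifts of type $\tau^0$ lie on the same geometrically irreducible component as $\rho$. So they are all potentially diagonalizable.
\end{proof}

\section{The main results}\label{sec:mainresults}

We now let $\rhobar=(\rhobar_\fp)$ be a finite collection of representations of the Galois groups of $p$-adic fields $K_\fp$, where $\rhobar_\fp$ is $6e_\fp(n-1)$-generic. The sets $\cJ$ and $\cS$ become disjoint unions over $\fp$, and $e$ and $\ell$ take the values of the relevant place. Types, presentations and labels are tuples. Serre weights, extremal weights and $\sigma(\tau)$ are tensor products, and $R^\square$ and $R^\tau$ are completed tensor products. We fix $\tau^0$, $\tw^0$ and $b^0$ by applying Proposition \ref{prop:PD} at every place.

\subsection{Extremal weights and flags}

Call $\tw$ \emph{admissible} if it is a presentation, $\deg\tw=\deg\tw^0$, and $R^{\tau(\tw)}\neq0$. Admissible elements are $(5\ell-1)$-generic of fixed degree, so there are finitely many. Let $\tw$ be admissible and let $\fq\in\Spec R^\square$ lie in $\Spec R^{\tau(\tw)}/\varpi$. We define $h_S(\fq)$ as $h_S(X)$, computed over the residue field of $\fq$.

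This number depends neither on $\tw$ nor on the adapted basis. Indeed, by Lemma \ref{lem:rigid} for the Artinian quotients of $R^\square/\fq$, two choices differ by an element of $\cI(R^\square/\fq)^\cJ$, and Lemma \ref{lem:contract} applies. By Lemma \ref{lem:hH},
\begin{equation}\label{eq:hq}
h_S(\fq)\geq h_S(\tw),\quad\text{with equality if and only if $H_S$ does not vanish at $\fq$}.
\end{equation}
Write $h_S(\rhobar)$ for the value at the closed point. We call a label $\xi$ \emph{$b$-extremal} if $h_S(\xi)=h_S(\rhobar)$ for all $S\in\cF(b)$. By \eqref{eq:determine}, there is at most one $b$-extremal label for each $b$.

\begin{lemma}\label{lem:extremal}
\begin{enumerate}
\item The label $\xi^0=\xi_{b^0}(\tw^0)$ is $b^0$-extremal, and $\sigma_{\xi^0}\in W_\extr(\rhobar)$.
\item Every element of $W_\extr(\rhobar)$ is $\sigma_\xi$ for some $b$ and some $b$-extremal $\xi$, where $\tw_b(\xi)$ is $(5\ell-1)$-generic and has the degree of $\tw^0$.
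\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:hq}, Corollary \ref{cor:shape} and Proposition \ref{prop:universal}(2).

For (2), let $\tw$, $b$ and a basis $\bff$ be as in Definition \ref{defn:extr}, and put $\xi=\xi_b(\tw)=(\tw_1,\kappa)$. Then $\bff$ is adapted to a model of $\rhobar$. For $\delta\in\Omega^\cJ$ with image $\ovl{\delta}\in W^\cJ$, make the substitution
\begin{equation}\label{eq:omega}
\bff_j\mapsto\delta_j\bff_j,\qquad\tw_j\mapsto\varphi(\delta_{j-1})\tw_j\delta_j^{-1},\qquad b_j\mapsto\ovl{\delta}_{j-1}b_j.
\end{equation}
It replaces $x_j$ by $\delta_j(x_j)$ and $A_j$ by $\delta_jA_j\delta_j^{-1}$, so it preserves \eqref{eq:shape} and the property of being a presentation. It replaces $\xi$ by $(\tw_{1,j}\delta_j^{-1},\varphi(\delta_{j-1})(\kappa_j))_j$, which leaves \eqref{eq:highest} unchanged.

By Lemma \ref{lem:rigid}, we may thus assume that $\bff$ differs from an adapted basis for $\tw^0$ by an element of $\cI(\F)^\cJ$. Then $h_S(X)=h_S(\rhobar)$ by Lemma \ref{lem:contract}. By Corollary \ref{cor:shape} and Lemma \ref{lem:hH}, $h_S(X)=h_S(\tw)=h_S(\xi)$ for $S\in\cF(b)$. So $\xi$ is $b$-extremal. The case $|S|=n$ gives the degree, and Lemma \ref{lem:depth} gives the genericity.
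\end{proof}

\subsection{Patching functors and modularity of extremal weights}

Let $R^p$ be a nonzero complete Noetherian local flat equidimensional $\cO$-algebra with residue field $\F$. Put $R_\infty=R^\square\widehat\otimes R^p$ and $R_\infty(\tau)=R^\tau\widehat\otimes R^p$. By a \emph{weak patching functor} we mean an exact $\cO$-linear functor $M_\infty$, from finite $\cO$-modules with a continuous action of $\prod_\fp\GL_n(\cO_{K_\fp})$ to finite $R_\infty$-modules, with the following property. For every tame $\tau$ and every lattice $\sigma^\circ(\tau)\subset\sigma(\tau)$, the module $M_\infty(\sigma^\circ(\tau))$ is zero or maximal Cohen--Macaulay over $R_\infty(\tau)$. Write $Z(\tau)$ for its support. By exactness,
\begin{equation}\label{eq:support}
Z(\tau)\cap V(\varpi)=\bigcup_{\sigma\in\JH(\ovl{\sigma}(\tau))}\Supp M_\infty(\sigma).
\end{equation}

\begin{thm}\label{thm:patching}
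For a weak patching functor $M_\infty$, these conditions are equivalent:
\begin{enumerate}
\item $M_\infty(\sigma)\neq0$ for some $\sigma\in W_\extr(\rhobar)$;
\item $M_\infty(\sigma)\neq0$ for all $\sigma\in W_\extr(\rhobar)$;
\item $M_\infty(\sigma^\circ(\tau^0))\neq0$.
\end{enumerate}
\end{thm}

We prepare the proof with two lemmas. Let $\cW$ be the finite set of labels $\xi$ such that $M_\infty(\sigma_\xi)\neq0$ and $\xi\in\Xi(\tw)$ for some admissible $\tw$. We evaluate $h_S$ on primes of $R_\infty$ through their images in $\Spec R^\square$.

\begin{lemma}\label{lem:elimination}
Let $\xi\in\cW$. Then every $\tw_b(\xi)$ is admissible, and $h_S(\xi)\leq h_S(\fq)$ for all $S\in\cS$ and all $\fq\in\Supp M_\infty(\sigma_\xi)$. In particular $h_S(\xi)\leq h_S(\rhobar)$.
\end{lemma}
\begin{proof}
Put $\tw=\tw_b(\xi)$. By Lemma \ref{lem:JH}(3), it has the right degree and is $2(n-1)$-generic, since $5\ell-1\geq4(n-1)$. By Lemma \ref{lem:JH}(1), $\xi\in\Xi(\tw)$. So the nonzero module $M_\infty(\sigma_\xi)$ is supported on $R_\infty(\tau(\tw))/\varpi$, and $\tw$ is admissible. Now choose $b$ with $S\in\cF(b)$ and apply \eqref{eq:hq}.
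\end{proof}

\begin{lemma}\label{lem:reflect}
Let $b$ and $b'$ be adjacent. If $\cW$ contains a $b'$-extremal label, then it contains a $b$-extremal label.
\end{lemma}
\begin{proof}
Write $\cF(b)=\cF\sqcup\{S\}$ and $\cF(b')=\cF\sqcup\{S'\}$. By hypothesis there are labels $\xi\in\cW$ with $h_Q(\xi)=h_Q(\rhobar)$ for all $Q\in\cF$. Choose one for which $h_S(\xi)$ is largest. Put $\tw=\tw_b(\xi)$, which is admissible, and $\tau=\tau(\tw)$. By \eqref{eq:hq}, the Hasse invariants $H_Q\in R^\tau$ are units for $Q\in\cF$, and it suffices to prove that $H_S$ is a unit.

First, $\xi$ is the only element of $\Xi(\tw)\cap\cW$. Indeed, if $\xi'$ is in this set, Lemmas \ref{lem:JH}(2) and \ref{lem:elimination} give
\[
h_Q(\xi)=h_Q(\tw)\leq h_Q(\xi')\leq h_Q(\rhobar)\qquad(Q\in\cF(b)).
\]
For $Q\in\cF$ these are equalities. Then $h_S(\xi')=h_S(\xi)$ by maximality, and $\xi'=\xi$ by \eqref{eq:determine}. So $Z(\tau)\cap V(\varpi)=\Supp M_\infty(\sigma_\xi)$ by \eqref{eq:support}.

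Next, $h_{S'}(\xi)>h_{S'}(\tw)$. Otherwise Lemma \ref{lem:JH}(2) and \eqref{eq:determine} would give $\tw_{b'}(\xi)=\tw=\tw_b(\xi)$, and so $b'=b$. By Lemma \ref{lem:elimination} and \eqref{eq:hq}, it follows that $H_{S'}$ vanishes at every point of $Z(\tau)\cap V(\varpi)$. As $H_S$ divides a power of $p$, we obtain
\[
Z(\tau)\cap V(H_S)\subset\Spec R_\infty(\tau)/(\varpi,H_S,H_{S'}).
\]
If $H_S$ is not a unit, the left side has dimension at least $\dim R_\infty(\tau)-1$, by Krull's principal ideal theorem. The right side has smaller dimension, by Theorem \ref{thm:dimension}(2) at the place below $S$. So $H_S$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patching}]
Since $\sigma_{\xi^0}$ lies in $W_\extr(\rhobar)\cap\JH(\ovl{\sigma}(\tau^0))$, (2) implies (1) and (3).

Assume (3). Then there is a label $\xi\in\Xi(\tw^0)\cap\cW$. For $S\in\cF(b^0)$ we have $h_S(\tw^0)\leq h_S(\xi)\leq h_S(\rhobar)=h_S(\tw^0)$. So $\xi=\xi^0$, and (1) holds.

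Assume (1), and write the given weight as $\sigma_\xi$ as in Lemma \ref{lem:extremal}(2). Then $\xi\in\Xi(\tw_b(\xi))$, so $\tw_b(\xi)$ is admissible by \eqref{eq:support}, and $\xi\in\cW$. Simple reflections generate $W^\cJ$, so Lemma \ref{lem:reflect} shows that $\cW$ contains a $b$-extremal label for every $b$. These labels are unique, and (2) follows from Lemma \ref{lem:extremal}(2).
\end{proof}

\subsection{Global results}

We return to the setting of Theorem \ref{thm:main}, with $\rhobar=\rbar_p$. By \eqref{eq:rhodepth} we have $p>6e_\fp n(n-1)$, so $p\nmid2n$ and $\zeta_p\notin F$. Together with adequacy, this makes the following standard results available.
\begin{itemize}
\item[(G1)] For a generic tame type $\tau$, the set $W(\rbar)\cap\JH(\ovl{\sigma}(\tau))$ is nonempty if and only if $\rbar$ has an automorphic lift of type $\tau_\fp$ at each $\fp\mid p$. This is local-global compatibility, combined with the exactness of algebraic automorphic forms at sufficiently small level; see \cite[\S 7]{EGH} and \cite[\S 9.1]{MLM}.
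\item[(G2)] If $\sigma\in W(\rbar)$, there is a weak patching functor $M_\infty$ with $M_\infty(\sigma)\neq0$, such that every Serre weight on which $M_\infty$ is nonzero lies in $W(\rbar)$. This is Taylor--Wiles patching at a level where $\sigma$ is modular; see \cite[Lemma A.1.1]{MLM} and its proof. The construction follows \cite{CEGGPS} and does not depend on the ramification of $p$ in $F^+$.
\item[(G3)] If $\rbar$ is potentially diagonalizably automorphic, and each $\rbar_\fp$ has a potentially diagonalizable lift of type $\tau_\fp$, then $\rbar$ has an automorphic lift of these types. This is \cite[Theorem 5.2.1]{BG} (or \cite[Theorem 3.1.3]{BLGG} when all ramified places split), together with the transfer between $G$ and $\GL_{n/F}$ \cite[Corollaire 5.3 and Th\'eor\`eme 5.4]{Labesse}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (G2) and Theorem \ref{thm:patching}, condition (1) implies (2). If (2) holds, then $\sigma_{\xi^0}\in W(\rbar)$. By (G1), $\rbar$ has an automorphic lift of type $\tau^0$, which is potentially diagonalizable by Proposition \ref{prop:PD}. This is (3).

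Finally assume (3). By Proposition \ref{prop:PD}, (G3) and (G1), there is a weight $\sigma\in W(\rbar)\cap\JH(\ovl{\sigma}(\tau^0))$. The functor given by (G2) has $M_\infty(\sigma^\circ(\tau^0))\neq0$. Theorem \ref{thm:patching} then gives (1).
\end{proof}

\begin{rmk}
The group $G$ enters only through (G1)--(G3), which are also the global inputs of \cite[Lemma 5.5.4]{OBW}. So the argument applies equally to the inner forms mentioned in \cite[\S 5.5.1]{OBW}. Since Theorem \ref{thm:patching} concerns a single patching functor, all extremal weights are modular at any level where one of them is.
\end{rmk}

\end{document}
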